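\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\set}[2]{\{#1 : #2\}}

\title{Optimal Borel witnesses for $P^+$ and weakly Ramsey ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uniformly $P^+$ ideals, uniformly weakly Ramsey ideals, Borel selection, maximal eventually different families}
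\subjclass[2020]{03E15, 03E05}

\begin{document}

\begin{abstract}
He, Zhou and Zhuang showed that $\bS^0_3$ ideals are uniformly weakly $P^+$ and that weakly Farah ideals are uniformly weakly Ramsey. We determine how far these theorems extend. Every Borel $P^+$ ideal is uniformly $P^+$. If the ideal is $\bS^0_{\alpha+1}$, the witness can be taken $\bS^0_\alpha$-measurable, and this bound is optimal. The weakly $P^+$ property is automatically uniform for $\bP^0_4$ ideals, but not for $\bS^0_4$ ideals. Every Borel ideal is uniformly weakly Ramsey, but not every analytic ideal is. Finally, we construct a coanalytic ideal $\CI$ with no analytic $\CI$-maximal eventually different family.
\end{abstract}

\maketitle

\section{Introduction}

Horowitz and Shelah \cite{HS} constructed a Borel maximal family of pairwise eventually different functions in $\omega^\omega$, and Schrittesser \cite{S} improved Borel to closed. He, Luo, Schrittesser and Zhang \cite{HLSZ} studied the analogous families modulo an ideal $\CI$, called \emph{$\CI$-MED families}. Their construction rests on \emph{uniform} properties of $\CI$, in which a set whose existence is asserted must be a Borel function of the data. A Borel ideal that is uniformly weakly $P^+$ is uniformly weakly Ramsey, and the latter property yields a closed $\CI$-MED family. This covers $F_\sigma$ ideals and the Fubini powers of the ideal of finite sets.

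He, Zhou and Zhuang \cite{HZZ} verified the first property for $\bS^0_3$ ideals and the second for weakly Farah ideals, which form a subclass of the $\bP^0_3$ ideals. Here we extend both theorems through the Borel hierarchy and show that the extensions are best possible.

\subsection*{The $P^+$ property}
A \emph{witness} for $\CI$ is a map assigning a positive pseudointersection to each decreasing sequence of $\CI$-positive sets. For a \emph{weak witness}, the value need only be a positive pseudointersection modulo $\CI$. Greb\'ik and Uzc\'ategui \cite{GU} showed that $F_\sigma$ ideals have Borel witnesses. By a theorem of Balcerzak, G\l\c{a}b and Leonetti \cite{BGL}, all $\bS^0_3$ ideals are $P^+$. The main theorem of \cite{HZZ} provides them with Borel weak witnesses, and Borel witnesses for the same class are announced there. Our main theorem applies to all Borel $P^+$ ideals and finds the exact complexity of the witness.

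\begin{mainthm}\label{A}
Let $1\le\alpha<\omega_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\bS^0_{\alpha+1}$ ideal that is $P^+$ has a $\bS^0_\alpha$-measurable witness. In particular, every Borel $P^+$ ideal is uniformly $P^+$.
\item If $\alpha\ge2$, there is a $\bS^0_{\alpha+1}$ ideal that is $P^+$ and has no $\bS^0_\beta$-measurable weak witness for any $1\le\beta<\alpha$.
\item There are analytic $P^+$ ideals, and coanalytic $P^+$ ideals, that are not uniformly weakly $P^+$.
\end{enumerate}
\end{mainthm}

Thus every $\bS^0_3$ ideal has a witness of Baire class one, while some $\bS^0_3$ ideal has no continuous weak witness. The proof of (i) replaces the fixed point argument of \cite{HZZ} by Baire category: if some pseudointersection is positive, then a generic one is. For the weak property, automatic uniformity ends at the fourth Borel level.

\begin{mainthm}\label{B}
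Every weakly $P^+$ ideal of class $\bP^0_4$ is uniformly $P^+$. There is a weakly $P^+$ ideal of class $\bS^0_4$ that is not uniformly weakly $P^+$.
\end{mainthm}

The first assertion combines Theorem~\ref{A} with work of Debs and Saint Raymond \cite{DSR}. The second uses an ideal from \cite{GU}.

\subsection*{The weakly Ramsey property}
The proof for weakly Farah ideals in \cite{HZZ} depends on a representation by compact hereditary sets. An effective argument makes any such representation unnecessary.

\begin{mainthm}\label{C}
Every Borel ideal is uniformly weakly Ramsey. There are analytic ideals, and coanalytic ideals, that are not.
\end{mainthm}

\subsection*{Closed $\CI$-MED families}
By Theorem~\ref{C}, the criterion of \cite{HLSZ} applies to every Borel ideal. Apart from uniformity, that criterion assumes only the Baire property, so one may ask whether the Baire property alone gives a closed $\CI$-MED family. It does not.

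\begin{mainthm}\label{D}
There is a coanalytic ideal $\CI$ with no analytic $\CI$-MED family.
\end{mainthm}

\subsection*{Organization}
Section~\ref{sec:pre} contains the definitions and the results we quote. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:P}. Section~\ref{sec:R} treats the Borel and analytic parts of Theorem~\ref{C}. Its coanalytic part follows from Theorem~\ref{D}, which is proved in Section~\ref{sec:MED}.

\section{Preliminaries}\label{sec:pre}

We use \cite{K} for classical and \cite{M} for effective descriptive set theory. Ideals are proper and contain all finite sets. An ideal on another countably infinite set is transferred to $\omega$ by a fixed bijection. Sets outside the ideal under discussion are called \emph{positive}. For a finite sequence $s$, the basic open set it determines is $[s]$. For $x\in2^\omega$ put $b_x=\set{x\res j}{j\in\omega}\subseteq 2^{<\omega}$. The section of a set $Q\subseteq Y\times Z$ at $y\in Y$ is $Q_y$.

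\subsection{Descriptive set theory}
A map is \emph{$\bS^0_\alpha$-measurable} if preimages of open sets are $\bS^0_\alpha$ relative to its domain. \emph{Baire class one} means $\bS^0_2$-measurable. We need the following three theorems.

\begin{theorem}[Montgomery; {\cite[22.22]{K}}]\label{thm:Mont}
If $Y$ is Polish, $Q\subseteq Y\times\omega^\omega$ is $\bP^0_\beta$ and $s\in\omega^{<\omega}$, then $\set{y}{Q_y\text{ is comeager in }[s]}$ is $\bP^0_\beta$.
\end{theorem}

\begin{theorem}[Jalali-Naini \cite{JN}, Talagrand \cite{T}]\label{thm:JNT}
If $\CI$ is an analytic ideal and $C$ is positive, then $C$ has a partition into finite sets such that every union of infinitely many of them is positive.
\end{theorem}

\begin{theorem}[{\cite[4D.3 and 4D.6]{M}}]\label{thm:sel}
Let $z$ be a real, let $X,Y$ be recursively presented Polish spaces, and let $P\subseteq X\times Y$ be $\Pi^1_1(z)$. Then
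\[
D=\set{x}{(\exists y\in\Delta^1_1(z,x))\ (x,y)\in P}
\]
is $\Pi^1_1(z)$, and there is a $\Pi^1_1(z)$-recursive partial map $p$ with domain $D$ such that $(x,p(x))\in P$ for all $x\in D$.
\end{theorem}

The restriction of such a $p$ to a $\Delta^1_1(z)$ subset of $D$ is $\Delta^1_1(z)$, hence Borel. When $Y=\omega$, the graph of $p$ is $\Pi^1_1(z)$.

\subsection{$P^+$ and weakly Ramsey ideals}
Let $\vec A=(A_n)_n$ be a decreasing sequence of sets. A set $B$ is a \emph{pseudointersection} of $\vec A$ if each $B\setminus A_n$ is finite, and an \emph{$\CI$-pseudointersection} if each $B\setminus A_n$ is in $\CI$. Write $\SD(\CI)$ for the set of decreasing sequences of positive sets. A \emph{witness} for $\CI$ is a map $\Pi\colon\SD(\CI)\to2^\omega$ such that $\Pi(\vec A)$ is always a positive pseudointersection of $\vec A$. A \emph{weak witness} is defined in the same way with $\CI$-pseudointersections.

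The ideal is \emph{(weakly) $P^+$} if it has a (weak) witness. It is \emph{uniformly (weakly) $P^+$} if some (weak) witness extends to a Borel map on $(2^\omega)^\omega$. For Borel $\CI$ the set $\SD(\CI)$ is Borel, so every Borel map on it has such an extension.

\begin{theorem}\label{thm:known}
Let $\CI$ be an ideal.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\CI$ is $\bS^0_3$, in particular if it is $F_\sigma$, then it is $P^+$.
\item If $\CI$ is $\bP^0_4$, then every $\vec A\in\SD(\CI)$ with $A_n\setminus A_{n+1}\in\CI$ for all $n$ has a positive pseudointersection.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Corollary~2.7]{BGL}. Part (ii) comes from \cite[Theorems~7.5 and~9.1]{DSR}; see \cite[Proposition~4.9]{Kw} or \cite[Proposition~3.2]{FKL}.

An ideal is \emph{tall} if every infinite set has an infinite subset in it.

\begin{theorem}[Greb\'ik and Uzc\'ategui \cite{GU}]\label{thm:GU}
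There is a tall $F_\sigma$ ideal $\CL$ such that no Borel map assigns to every infinite set an infinite subset belonging to $\CL$.
\end{theorem}

A coloring $c\colon[\omega]^2\to2$ is \emph{subadditive} if $c(x,v)=c(y,v)=0$ implies $c(x,y)=0$ whenever $x<y<v$. A set is \emph{$0$-homogeneous} if all its pairs have color $0$, and \emph{nowhere $0$-homogeneous} if all its $0$-homogeneous subsets lie in $\CI$. Following \cite{HLSZ}, call $\CI$ \emph{uniformly weakly Ramsey} if some Borel map $H\colon[\omega]^\omega\times2^{[\omega]^2}\to[\omega]^\omega$ sends each pair $(A,c)$, with $A$ positive and $c$ subadditive, to a positive subset of $A$ that is $0$-homogeneous or nowhere $0$-homogeneous.

\subsection{Maximal eventually different families}
Let $[f=g]$ denote the set on which the functions $f$ and $g$ agree. A set $\CE\subseteq\omega^\omega$ is an \emph{$\CI$-MED family} if $[f=g]\in\CI$ for distinct $f,g\in\CE$, and each $h\in\omega^\omega$ has $[h=f]\notin\CI$ for some $f\in\CE$.

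\begin{theorem}[{\cite[Theorems~4.8 and~6.2]{HLSZ}}]\label{thm:HLSZ}
If $\CI$ has the Baire property and is uniformly weakly Ramsey, then there is a closed $\CI$-MED family.
\end{theorem}

\section{Borel $P^+$ ideals}\label{sec:P}

For $\vec A\in(2^\omega)^\omega$ and $f\in\omega^\omega$, put
\[
B(\vec A,f)=\bigcup_n\set{k\in A_n}{n\le k<f(n)}.
\]
Only the terms with $n\le k$ can contain $k$, so $B$ is continuous. If $\vec A$ is decreasing, then $B(\vec A,f)$ is a pseudointersection of $\vec A$. We show that a generic $f$ is as good as any, and then choose a generic $f$ as simply as possible.

\subsection{Generic pseudointersections}
The first lemma adapts the classical proof that an ideal with the Baire property is meager.

\begin{lemma}\label{lem:generic}
Let $\CI$ be a Borel ideal and let $\vec A$ be a decreasing sequence with a positive pseudointersection. Then $B(\vec A,f)$ is positive for comeager many $f$.
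\end{lemma}

\begin{proof}
Let $C$ be a positive pseudointersection. The sets $A'_n=A_n\setminus n$ decrease and have empty intersection, and each $C\cap(A'_n\setminus A'_{n+1})$ is finite. Choose $g(n)$ above all its elements. Then $C\cap A_0\subseteq B(\vec A,g)$, so $B(\vec A,g)$ is positive.

Suppose that the Borel set $M=\set{f}{B(\vec A,f)\in\CI}$ is not meager, and fix $s$ such that $M$ is comeager in $[s]$. Define a homeomorphism $\theta$ of $[s]$ by applying, in each coordinate $n\ge|s|$, the permutation of $\omega$ that exchanges $k$ and $k+g(n)$ for every $k<g(n)$. There is $f\in[s]$ with $f,\theta(f)\in M$. Since $\max\{f(n),\theta(f)(n)\}\ge g(n)$ for $n\ge|s|$, the set $B(\vec A,g)$ is covered by $B(\vec A,f)$, $B(\vec A,\theta(f))$ and a finite set. Hence it belongs to $\CI$, a contradiction.
\end{proof}

Next we need uniformization for sets with large sections \cite[18.6]{K}, with control of the Borel class. Refinements of this kind were studied by Holick\'y \cite{H}. We prove the version that we use.

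\begin{lemma}\label{lem:unif}
Let $Y$ be a zero-dimensional Polish space, $1\le\alpha<\omega_1$, and $Q\subseteq Y\times\omega^\omega$ a $\bP^0_{\alpha+1}$ set. Put $Y_0=\set{y}{Q_y\text{ is comeager}}$. There is a $\bS^0_\alpha$-measurable map $\varphi\colon Y_0\to\omega^\omega$ with $\varphi(y)\in Q_y$ for all $y\in Y_0$.
\end{lemma}

\begin{proof}
Call a set \emph{$\alpha$-open} if it has the form $\bigcup_{t\in\omega^{<\omega}}R_t\times[t]$ with each $R_t\in\bS^0_\alpha(Y)$. We first show, by induction on $\alpha$, that every $\bP^0_{\alpha+1}$ set $Q$ contains a countable intersection $G$ of $\alpha$-open sets such that $Q_y\setminus G_y$ is meager for all $y$.

This property passes to countable intersections, so we may assume that $Q$ is $\bS^0_\alpha$. If $\alpha=1$, take $G=Q$. Otherwise write $Q=\bigcup_jQ^j$, where $Q^j$ is $\bP^0_{\beta_j}$ and $1\le\beta_j<\alpha$. The induction hypothesis gives $\alpha$-open sets $O^{j,i}$ such that $\bigcap_iO^{j,i}$ works for $Q^j$. By Theorem~\ref{thm:Mont}, the set
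\[
V_{j,s}=\set{y}{Q^j_y\text{ is comeager in }[s]}\times[s]
\]
and its complement $V_{j,s}^c$ are both $\alpha$-open. Put
\[
G=\Bigl(\bigcup_{j,s}V_{j,s}\Bigr)\cap\bigcap_{j,s,i}\bigl(O^{j,i}\cup V_{j,s}^c\bigr).
\]
A point of $G\cap V_{j,s}$ lies in $\bigcap_iO^{j,i}\subseteq Q^j$, so $G\subseteq Q$. By the Baire property of the sets $Q^j_y$, the section of $\bigcup_{j,s}V_{j,s}$ at $y$ covers $Q_y$ up to a meager set. All sections of $O^{j,i}\cup V_{j,s}^c$ are comeager. This completes the induction.

Now take such a $G$ for the given $Q$, and write $G=\bigcap_i\bigcup_tR^i_t\times[t]$. We may assume that $R^i_s\subseteq R^i_t$ when $s\subseteq t$. As $G_y$ is dense for $y\in Y_0$, for each $i$ and $s$ the sets $R^i_t$ with $t\supsetneq s$ cover $Y_0$. The generalized reduction property of $\bS^0_\alpha$ \cite[22.16]{K} gives maps $\tau_{i,s}\colon Y_0\to\set{t}{t\supsetneq s}$, with fibers in $\bS^0_\alpha(Y_0)$, such that $y\in R^i_{\tau_{i,s}(y)}$. Put
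\[
s_0(y)=\varnothing,\qquad s_{i+1}(y)=\tau_{i,s_i(y)}(y),\qquad\varphi(y)=\bigcup_is_i(y).
\]
By induction each $s_i$ has $\bS^0_\alpha$ fibers. Hence $\varphi$ is $\bS^0_\alpha$-measurable, and $\varphi(y)\in G_y\subseteq Q_y$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{A}\textup{(i)}]
Let $\CI$ be $\bS^0_{\alpha+1}$ and $P^+$. The set $Q=\set{(\vec A,f)}{B(\vec A,f)\notin\CI}$ is $\bP^0_{\alpha+1}$. By Lemma~\ref{lem:generic}, its section at each $\vec A\in\SD(\CI)$ is comeager. With $\varphi$ as in Lemma~\ref{lem:unif}, the map $\vec A\mapsto B(\vec A,\varphi(\vec A))$ is a $\bS^0_\alpha$-measurable witness.
\end{proof}

For the lower bounds we defeat each candidate map on its own branch of $2^{<\omega}$. Greb\'ik and Hru\v{s}\'ak \cite{GH} used a similar diagonalization for the Kat\v{e}tov order.

Let $\CB$ be the ideal of subsets of $2^{<\omega}$ covered by finitely many sets $b_x$. Its members are exactly the sets whose antichains have bounded size, so $\CB$ is $F_\sigma$. Given $U\subseteq2^\omega\times(2^\omega\times\omega)$, define
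\[
S_x=\set{x\res j}{(x,x,j)\in U},\qquad
\CK_U=\set{A\in\CB}{A\cap S_x\text{ is finite for every }x}.
\]
This is an ideal. A subset of $b_x$ belongs to it if and only if it has finite intersection with $S_x$.

\begin{lemma}\label{lem:KU}
The ideal $\CK_U$ is $P^+$. If $U$ is $\bS^0_\alpha$ with $\alpha\ge2$, then $\CK_U$ is $\bS^0_{\alpha+1}$. If $U$ is coanalytic, then $\CK_U$ is analytic, and if $U$ is analytic, then $\CK_U$ is coanalytic.
\end{lemma}

\begin{proof}
Let $\vec A\in\SD(\CK_U)$. If no $A_n$ is in $\CB$, then Theorem~\ref{thm:known}(i) gives a pseudointersection outside $\CB$. Otherwise some $A_n$ is covered by finitely many branches, and one of them, say $b_x$, has $A_m\cap S_x$ infinite for all $m$. Any infinite pseudointersection of $(A_m\cap S_x)_m$ is then positive.

Let $A^{s}$ be the set of members of $A$ that extend $s$. Then $A\in\CK_U$ if and only if there is $m$ such that each $s\in2^m$ satisfies the following condition: either $A^s$ is empty, or $A^s$ is an infinite chain disjoint from $S_x$, where $x=\bigcup A^s$. The sets $A$ for which $A^s$ is an infinite chain form a $G_\delta$ set, on which $x$ depends continuously on $A$. So the condition is $\bP^0_\alpha$, analytic or coanalytic when $U$ is respectively $\bS^0_\alpha$ with $\alpha\geq2$, coanalytic or analytic.
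\end{proof}

\begin{lemma}\label{lem:diag}
If every $\bS^0_{\beta+1}$ subset of $2^\omega\times\omega$ is a section of $U$, then $\CK_U$ has no $\bS^0_\beta$-measurable weak witness.
\end{lemma}

\begin{proof}
Partition $\omega$ into infinite sets $J_k$, and put $A^x_n=\set{x\res j}{j\in\bigcup_{k\ge n}J_k}$. The map $x\mapsto\vec A^x$ is continuous. Suppose that $\Pi$ is a $\bS^0_\beta$-measurable weak witness. There are $\bS^0_\beta$ sets $O_j\subseteq2^\omega$ such that, whenever $\vec A^x\in\SD(\CK_U)$,
\[
x\in O_j\iff x\res j\notin\Pi(\vec A^x).
\]
Define $W\subseteq2^\omega\times\omega$ by declaring, for $j\in J_k$, that $(x,j)\in W$ if and only if
\begin{equation}\label{eq:W}
x\in O_j\quad\text{or}\quad(\forall j'\in J_k)\,(j'\ge j\implies x\notin O_{j'}).
\end{equation}
This set is $\bS^0_{\beta+1}$, so $W=U_y$ for some $y$, and then $S_y=\set{y\res j}{(y,j)\in W}$.

For each $k$, one of the alternatives in \eqref{eq:W} holds at $y$ for infinitely many $j\in J_k$. Hence $\vec A^y\in\SD(\CK_U)$. Put $C=\Pi(\vec A^y)$. If the second alternative held at $y$ for some $j\in J_k$, then $C\cap S_y$ would contain all but finitely many points of $A^y_k\setminus A^y_{k+1}$, and $C\setminus A^y_{k+1}$ would be positive. So it never holds, and therefore $C\cap S_y=\varnothing$. Thus $C\cap b_y\in\CK_U$. Also $C\setminus b_y=C\setminus A^y_0\in\CK_U$. This contradicts the positivity of $C$.
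\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}\textup{(ii)} and \textup{(iii)}]
Apply Lemmas~\ref{lem:KU} and~\ref{lem:diag}. For (ii), let $U$ be a universal $\bS^0_\alpha$ set. For (iii), let $U$ be a universal coanalytic or analytic set, and recall that every Borel map between Polish spaces is $\bS^0_\beta$-measurable for some $\beta<\omega_1$.
\end{proof}

\subsection{Weakly $P^+$ ideals}
Given an ideal $\CL$ on $\Omega$, let $\CL^\sharp$ be the ideal on $\omega\times\Omega$ consisting of those $A$ for which every section $A_{(k)}=\set{v}{(k,v)\in A}$ is in $\CL$ and only finitely many sections are infinite.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\CI$ be $\bP^0_4$ and weakly $P^+$, and let $\vec A\in\SD(\CI)$. Take a positive $\CI$-pseudointersection $C$. The sets $C\cap A_n$ are positive and their successive differences are in $\CI$, so Theorem~\ref{thm:known}(ii) gives a positive pseudointersection. Thus $\CI$ is $P^+$, and Theorem~\ref{A}(i) applies.

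For the example, let $\CL$ be as in Theorem~\ref{thm:GU}. The two conditions defining $\CL^\sharp$ are $\bP^0_3$ and $\bS^0_4$, so $\CL^\sharp$ is $\bS^0_4$.

To see that it is weakly $P^+$, let $\vec A\in\SD(\CL^\sharp)$. If there is $k$ with $(A_n)_{(k)}\notin\CL$ for all $n$, the $P^+$ property of $\CL$ gives a positive pseudointersection inside $\{k\}\times\omega$. Suppose there is no such $k$. Then each $A_n$ has infinitely many infinite sections, since otherwise some later term would belong to $\CL^\sharp$. By tallness we can choose $k_0<k_1<\cdots$ and infinite sets $C_n\in\CL$ with $C_n\subseteq(A_n)_{(k_n)}$. The set $C=\bigcup_n\{k_n\}\times C_n$ is positive, and $C\setminus A_n\subseteq\bigcup_{j<n}\{k_j\}\times C_j\in\CL^\sharp$.

Finally, suppose that $\Pi$ is a Borel weak witness for $\CL^\sharp$. For infinite $Y\subseteq\omega$, the sets $A^Y_n=(\omega\setminus n)\times Y$ are positive. Put $C^Y=\Pi(\vec A^Y)\cap A^Y_0$. Since $C^Y\setminus A^Y_{k+1}\in\CL^\sharp$ for every $k$, all sections of $C^Y$ lie in $\CL$. Since $C^Y$ is positive, it has an infinite section. The first such section is an infinite subset of $Y$ that belongs to $\CL$ and is a Borel function of $Y$. This contradicts the choice of $\CL$.
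\end{proof}

\section{Weakly Ramsey ideals}\label{sec:R}

For the weakly Ramsey property, no combinatorial hypothesis on a Borel ideal is needed.

\begin{theorem}\label{thm:R}
Every Borel ideal is uniformly weakly Ramsey.
\end{theorem}

We reduce this to a statement about forests. A \emph{forest} is a partial order $\unlhd$ on $\omega$ in which the predecessors of each point form a finite chain. A \emph{branch} is an infinite chain closed under predecessors, and a set is \emph{well-founded} if it contains no infinite chain. Note that a point outside a branch $b$ is incomparable with all but finitely many points of $b$.

\begin{prop}\label{prop:forest}
Let $\CI$ be a $\Sigma^1_1(z)$ ideal, and let the forest $\unlhd$ and the set $A\subseteq\omega$ be $\Delta^1_1(z)$. Suppose that all well-founded $\Delta^1_1(z)$ subsets of $A$ belong to $\CI$. Then $A\cap b\in\CI$ for every branch $b$ that is not $\Delta^1_1(z)$.
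\end{prop}

\begin{proof}
We suppress $z$. Fix a branch $b$ that is not $\Delta^1_1$, and a $\Pi^0_1$ set $K\subseteq2^\omega\times\omega^\omega$ whose projection is $\CI$. For $u\in\omega^{<\omega}$ put
\[
\CI_u=\set{H}{(\exists(H',w)\in K)\ H\subseteq H'\text{ and }u\subseteq w}.
\]
These sets are closed under subsets and uniformly $\Sigma^1_1$. Moreover $\CI_\varnothing=\CI$ and $\CI_u=\bigcup_i\CI_{u^\frown i}$. For every $w\in\omega^\omega$ and every increasing sequence $(F_n)_n$,
\begin{equation}\label{eq:limit}
(\forall n)\ F_n\in\CI_{w\res n}\implies\bigcup_nF_n\in\CI.
\end{equation}
Indeed, choose $(H_n,w_n)\in K$ with $F_n\subseteq H_n$ and $w\res n\subseteq w_n$. If $H$ is the limit of a convergent subsequence of $(H_n)_n$, then $(H,w)\in K$ and $\bigcup_nF_n\subseteq H$.

Let $R_t=\set{r\in A}{t\unlhd r}$. For finite $F$, call $(F,t,u)$ \emph{absorbing} if $F\cup H\in\CI_u$ for every well-founded $\Delta^1_1$ set $H\subseteq R_t$. In that case $F\in\CI_u$, and $(F\cup e,t,u)$ is absorbing for every finite $e\subseteq R_t$.

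\medskip
\noindent\textbf{Claim.} If $t\in b$ and $(F,t,u)$ is absorbing, then $(F,t',u^\frown i)$ is absorbing for some $t'\in b$ and some $i$.
\medskip

Suppose not, and put
\[
E=\set{r\unrhd t}{(F,r,u^\frown i)\text{ is absorbing for no }i}.
\]
By Theorem~\ref{thm:sel}, $E$ is $\Pi^1_1$. It contains every $s\in b$ with $s\unrhd t$. We will find an infinite $\Delta^1_1$ antichain in $E$.

Above each such $s$ there is a point of $E\setminus b$. Otherwise $E'=\set{r\in E}{s\unlhd r}$ would be a $\Pi^1_1$ final segment of $b$. A point is in $b$ exactly when it lies below a member of $E'$, and outside $b$ exactly when it is incomparable with a member of $E'$, so $b$ would be $\Delta^1_1$. Given finitely many points of $E\setminus b$, we can take $s$ incomparable with all of them, and so find a further point of $E\setminus b$ incomparable with all of them. Hence $E$ contains an infinite antichain.

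Call a finite antichain $a\subseteq E$ \emph{extendible} if it is contained in arbitrarily large finite antichains in $E$. This is a $\Pi^1_1$ property, and $\varnothing$ has it. Let $a$ be extendible, and take distinct $r,r'\in E\setminus a$ such that $a\cup\{r,r'\}$ is an antichain. In any antichain, at most one point lies strictly below $r$. Each of the others is incomparable with $r$, or else lies above or at $r$ and is incomparable with $r'$. Therefore $a\cup\{r\}$ or $a\cup\{r'\}$ is extendible. By Theorem~\ref{thm:sel}, a partial function with $\Pi^1_1$ graph chooses an extendible one-point extension of each extendible antichain. Iterating it from $\varnothing$ enumerates an infinite antichain $(r_i)_i$ in $E$. The enumeration is total and has $\Pi^1_1$ graph, so it is $\Delta^1_1$.

For each $i$ there is a well-founded $\Delta^1_1$ set $H_i\subseteq R_{r_i}$ with $F\cup H_i\notin\CI_{u^\frown i}$. By Theorem~\ref{thm:sel} again, the sequence $(H_i)_i$ can be taken $\Delta^1_1$. Points of different $H_i$ are incomparable, so $H=\bigcup_iH_i$ is a well-founded $\Delta^1_1$ subset of $R_t$. Hence $F\cup H\in\CI_u$, and so $F\cup H\in\CI_{u^\frown i}$ for some $i$. This contradicts the choice of $H_i$ and proves the claim.

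\medskip
Suppose now that $A\cap b$ is positive, and partition it into finite sets $e_k$ as in Theorem~\ref{thm:JNT}. Let $t_0$ be the least point of $b$ and let $F_0=u_0=\varnothing$. By hypothesis $(F_0,t_0,u_0)$ is absorbing. Given an absorbing triple $(F_n,t_n,u_n)$ with $t_n\in b$, the set $(A\cap b)\setminus R_{t_n}$ is finite, so there is $k\ge n$ with $e_k\subseteq R_{t_n}$. Put $F_{n+1}=F_n\cup e_k$. The claim, applied to $(F_{n+1},t_n,u_n)$, gives $t_{n+1}\in b$ and an immediate extension $u_{n+1}$ of $u_n$ such that $(F_{n+1},t_{n+1},u_{n+1})$ is absorbing. By \eqref{eq:limit}, $\bigcup_nF_n\in\CI$. But this set contains infinitely many $e_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $\CI$ be $\Delta^1_1(z)$. Call $H$ a \emph{solution} for $(A,c)$ if it is a positive subset of $A$ that is $0$-homogeneous or nowhere $0$-homogeneous. This relation is $\Pi^1_1(z)$, and the set of pairs $(A,c)$ with $A$ positive and $c$ subadditive is $\Delta^1_1(z)$. By Theorem~\ref{thm:sel}, it is enough to show that each such pair has a $\Delta^1_1(z,A,c)$ solution. On the remaining pairs we can let the map take the value $A$.

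Fix such a pair. Define the \emph{parent} of $y$ to be the largest $x<y$ with $c(x,y)=0$, if there is one, and let $\unlhd$ be the resulting forest. We check by induction on $y$ that
\begin{equation}\label{eq:parent}
\text{if $x<y$ and $c(x,y)=0$, then $x\lhd y$, and $c(x,y')=0$ whenever $x\lhd y'\unlhd y$.}
\end{equation}
This is clear if $x$ is the parent $v$ of $y$. Otherwise $x<v<y$, subadditivity gives $c(x,v)=0$, and the induction hypothesis applies to $v$.

If $A$ is nowhere $0$-homogeneous, it is itself a solution. Otherwise let $C\subseteq A$ be positive and $0$-homogeneous. By \eqref{eq:parent}, $C$ is contained in a branch $b$, and indeed in the $0$-homogeneous set
\[
C_b=\set{x\in A\cap b}{c(x,y)=0\text{ for all }y\in b\text{ with }y>x}.
\]
If $b$ is $\Delta^1_1(z,A,c)$, then $C_b$ is the required solution. If not, Proposition~\ref{prop:forest} yields a positive well-founded $\Delta^1_1(z,A,c)$ set $H\subseteq A$. By \eqref{eq:parent} all $0$-homogeneous subsets of $H$ are finite, so $H$ is a solution.
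\end{proof}

Unlike the proof of Theorem~\ref{A}, this argument gives no explicit bound on the Borel class of the map. The hypothesis on the ideal, however, is sharp.

\begin{prop}\label{prop:anR}
There is an analytic ideal that is not uniformly weakly Ramsey.
\end{prop}

\begin{proof}
Let $Z\subseteq2^\omega$ be analytic and not Borel. Let $\CL$ be the ideal on $2^{<\omega}$ generated by the finite sets and the sets $b_x$ with $x\in Z$. An infinite subset of $b_x$ lies in $\CL$ if and only if $x\in Z$. The ideal $\CL^\sharp$ on $\omega\times2^{<\omega}$ is analytic. Let $c$ give a pair color $0$ exactly when its two points have the same first coordinate. This coloring is subadditive under any enumeration of $\omega\times2^{<\omega}$.

Suppose that a Borel map $H$ shows $\CL^\sharp$ to be uniformly weakly Ramsey. Each $\omega\times b_x$ is positive; put $H_x=H(\omega\times b_x,c)$. If $H_x$ is $0$-homogeneous, it is a positive subset of some $\{k\}\times b_x$, so $x\notin Z$. Otherwise $H_x$ is nowhere $0$-homogeneous, so all its sections are in $\CL$. Being positive, it has an infinite section, so $x\in Z$. Hence $Z=\set{x}{H_x\text{ is not $0$-homogeneous}}$ is Borel, a contradiction.
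\end{proof}

\section{Closed $\CI$-MED families}\label{sec:MED}

Theorems~\ref{thm:R} and~\ref{thm:HLSZ} extend \cite[Corollary~C]{HZZ} to all Borel ideals. We now construct the coanalytic counterexample of Theorem~\ref{D}. It is an increasing union of ideals $\CI_\alpha$, $\alpha<\omega_1$. The agreement sets of an analytic family will all lie in a single $\CI_\alpha$, and gluing together countably many members of the family will give a function whose agreement sets with the family all lie in $\CI_{\alpha+1}$. The work is in making the union coanalytic.

\subsection{Independent partitions}
We use a version of Hausdorff's independent family. Let $X_n$ be the set of functions from $\{0,1\}^n$ to $\omega$, and let $X=\bigcup_nX_n$, a countable set. For $x\in2^\omega$ define $\pi_x\colon X\to\omega$ by $\pi_x(\sigma)=\sigma(x\res n)$ for $\sigma\in X_n$. Let $\mu_n$ be the probability measure concentrated on $X_n$ under which the values of $\sigma$ are independent, each being equal to $k$ with probability $2^{-k-1}$. Then
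\[
\CZ=\set{A\subseteq X}{\lim\nolimits_n\mu_n(A)=0}
\]
is a Borel ideal. A \emph{condition} is a finite partial function $p$ from $2^\omega$ to $\omega$. The conditions form a standard Borel space. Put
\[
N_p=\set{\sigma\in X}{\pi_x(\sigma)=p(x)\text{ for all }x\in\dom p},\qquad
\lambda(p)=\prod_{x\in\dom p}2^{-p(x)-1}.
\]
Given finitely many conditions with pairwise disjoint domains, for all large $n$ the corresponding sets $N_p$ are $\mu_n$-independent and $\mu_n(N_p)=\lambda(p)$. In particular $N_p\notin\CZ$.

Say that $D\subseteq2^\omega$ \emph{supports} $A\subseteq X$ if $A\cap N_p\in\CZ$ implies $A\cap N_{p\res D}\in\CZ$ for every condition $p$.

\begin{lemma}\label{lem:support}
There are Borel maps $x_i\colon2^X\to2^\omega$, $i\in\omega$, such that $D(A)=\set{x_i(A)}{i\in\omega}$ supports $A$ for every $A\subseteq X$.
\end{lemma}

\begin{proof}
Let $M(A)$ be the set of conditions $p$ that are minimal under inclusion subject to $A\cap N_p\in\CZ$. Any set containing their domains supports $A$.

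Suppose that $M(A)$ is uncountable. By the $\Delta$-system lemma and the pigeonhole principle, it contains conditions $r\cup q_j$, $j\in\omega$, where the $q_j$ are nonempty, the domains of $r,q_0,q_1,\dots$ are pairwise disjoint, and $\lambda(q_j)$ has a constant value $\lambda>0$. For each $\ell$,
\[
\limsup_n\mu_n(A\cap N_r)\le\lim_n\mu_n\Bigl(X\setminus\bigcup_{j<\ell}N_{q_j}\Bigr)=(1-\lambda)^\ell.
\]
So $A\cap N_r\in\CZ$, contrary to minimality.

Thus the Borel set $\set{(A,p,x)}{p\in M(A),\ x\in\dom p}$ has countable sections over $A$. The Lusin--Novikov theorem \cite[18.10]{K} provides the maps.
\end{proof}

\subsection{A coanalytic ideal}
Let $\WO\subseteq2^\omega$ be the set of codes of well-orderings. Write $\|x\|$ for the order type of $x\in\WO$, put $\|x\|=\omega_1$ for $x\notin\WO$, and let $\WO_\alpha=\set{x}{\|x\|=\alpha}$ for $\alpha<\omega_1$. The set $\WO$ is not analytic, and the relations ``$\|x\|<\|y\|$'' and ``$x\in\WO$ and $\|x\|\le\|y\|$'' are coanalytic \cite[Sections~27 and~34]{K}.

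Define $\CI_\beta$ for $\beta\le\omega_1$ as follows. Put $\CI_0=\CZ$, and take unions at limit ordinals. Put $A\in\CI_{\alpha+1}$ if there are a finite set $F\subseteq\WO_\alpha$ and $m\in\omega$ such that
\[
A\cap N_q\in\CI_\alpha\quad\text{for every }q\colon F\to\omega\setminus m.
\]
Taking $F=\varnothing$ shows that the sequence is increasing. By induction each $\CI_\beta$ is closed under subsets and finite unions: if $(F,m)$ works for $A$ and $(F',m')$ for $A'$, then $(F\cup F',\max\{m,m'\})$ works for $A\cup A'$. Our ideal is $\CI=\CI_{\omega_1}$.

The next lemma shows that only the reals in a support of $A$ are relevant to whether $A\in\CI_\beta$.

\begin{lemma}\label{lem:char}
Let $\beta\le\omega_1$ and let $D$ support $A$. For a condition $p$, put $\beta(p)=\min(\{\beta\}\cup\set{\|x\|}{x\in\dom p})$. Then $A\notin\CI_\beta$ if and only if there is a set $P$ of conditions with domains contained in $D$ such that:
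\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\varnothing\in P$, and $A\cap N_p\notin\CZ$ for all $p\in P$;
\item if $p\in P$, $m\in\omega$, $\alpha<\beta(p)$, and $F\subseteq D\cap\WO_\alpha$ is finite and nonempty, then $p\cup q\in P$ for some $q\colon F\to\omega\setminus m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\WO_\alpha$ is disjoint from $\dom p$ when $\alpha<\beta(p)$.

If $A\notin\CI_\beta$, let $P$ consist of the conditions $p$ with $\dom p\subseteq D$ and $A\cap N_p\notin\CI_{\beta(p)}$. Then (P1) holds. In the situation of (P2) we have $A\cap N_p\notin\CI_{\alpha+1}$, so $A\cap N_{p\cup q}\notin\CI_\alpha$ for some $q\colon F\to\omega\setminus m$. Since $\beta(p\cup q)=\alpha$, this says that $p\cup q\in P$.

Conversely, let $P$ be given. We prove by induction on $\gamma\le\beta$ that, for every condition $p$,
\[
p\res D\in P\ \text{ and }\ \gamma\le\beta(p)\implies A\cap N_p\notin\CI_\gamma.
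\]
For $\gamma=0$ this follows from (P1), because $D$ supports $A$. The limit case is immediate. Let $\gamma=\alpha+1$, and let a finite set $F\subseteq\WO_\alpha$ and $m\in\omega$ be given. As $\alpha<\beta(p)\le\beta(p\res D)$, there is $q_0\colon F\cap D\to\omega\setminus m$ with $(p\res D)\cup q_0\in P$. Here we use (P2), unless $F\cap D$ is empty, in which case $q_0=\varnothing$. Extend $q_0$ arbitrarily to $q\colon F\to\omega\setminus m$. Then $(p\cup q)\res D\in P$ and $\alpha\le\beta(p\cup q)$, so $A\cap N_p\cap N_q\notin\CI_\alpha$ by the induction hypothesis. Hence $A\cap N_p\notin\CI_{\alpha+1}$.

Taking $p=\varnothing$ and $\gamma=\beta$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:coan}
The set $\CI$ is a coanalytic ideal, and each analytic subset of $\CI$ is contained in $\CI_{\|x\|}$ for some $x\in\WO$.
\end{prop}

\begin{proof}
The empty set supports $X$, so Lemma~\ref{lem:char} with $P=\{\varnothing\}$ shows that $X\notin\CI$. Thus $\CI$ is an ideal.

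We claim that $T=\set{(A,y)}{A\notin\CI_{\|y\|}}$ is analytic. Apply Lemma~\ref{lem:char} with $\beta=\|y\|$ and $D=D(A)$. By Lemma~\ref{lem:support}, the finite subsets of $D(A)$ and the conditions with domains contained in $D(A)$ can be enumerated by Borel functions of $A$. So $P$ can be coded by a subset of $\omega$. In terms of $A$, $y$ and this code, (P1) is Borel. In (P2), the existence of a suitable $\alpha$ says that the members of $F$ are in $\WO$ and have a common order type, which is smaller than $\|y\|$ and than $\|x\|$ for all $x\in\dom p$. This is coanalytic. Hence (P2) is a countable conjunction of implications with coanalytic hypotheses and Borel conclusions, and is analytic. The claim follows.

Fixing $y\notin\WO$ shows that $\CI$ is coanalytic. If $\mathcal A\subseteq\CI$ is analytic, then $\set{y}{(\exists A\in\mathcal A)\ (A,y)\in T}$ is an analytic subset of $\WO$. It therefore omits some $x\in\WO$, and $\mathcal A\subseteq\CI_{\|x\|}$.
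\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that $\CE\subseteq\omega^X$ is an analytic $\CI$-MED family. It is infinite, since for any finitely many functions there is one that differs from all of them everywhere. Choose distinct $f_k\in\CE$ for $k\in\omega$. By Proposition~\ref{prop:coan}, there are $\alpha<\omega_1$ and $x\in\WO_\alpha$ such that $[f=g]\in\CI_\alpha$ for all distinct $f,g\in\CE$. Define
\[
h(\sigma)=f_{\pi_x(\sigma)}(\sigma)\qquad(\sigma\in X).
\]
Given $f\in\CE$, choose $m$ such that $f\ne f_k$ for all $k\ge m$. For these $k$,
\[
[h=f]\cap\pi_x^{-1}(k)\subseteq[f_k=f]\in\CI_\alpha.
\]
So $F=\{x\}$ and $m$ show that $[h=f]\in\CI_{\alpha+1}\subseteq\CI$. As $f\in\CE$ was arbitrary, this contradicts maximality.
\end{proof}

Coanalytic sets have the Baire property. By Theorem~\ref{thm:HLSZ}, the ideal $\CI$ is therefore not uniformly weakly Ramsey. Together with Theorem~\ref{thm:R} and Proposition~\ref{prop:anR}, this proves Theorem~\ref{C}.

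\begin{thebibliography}{99}

\bibitem{BGL} M.~Balcerzak, S.~G\l\c{a}b and P.~Leonetti, \emph{Topological complexity of ideal limit points}, 2026.

\bibitem{DSR} G.~Debs and J.~Saint Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. 204 (2009), 189--213.

\bibitem{FKL} R.~Filip\'ow, A.~Kwela and P.~Leonetti, \emph{Borel complexity of sets of ideal limit points}, arXiv:2411.10866.

\bibitem{GH} J.~Greb\'ik and M.~Hru\v{s}\'ak, \emph{No minimal tall Borel ideal in the Kat\v{e}tov order}, arXiv:1708.05322.

\bibitem{GU} J.~Greb\'ik and C.~Uzc\'ategui, \emph{Bases and Borel selectors for tall families}, J. Symb. Log. 84 (2019), 359--375.

\bibitem{HLSZ} J.~He, J.~Luo, D.~Schrittesser and H.~Zhang, \emph{Maximal eventually different families for uniformly weak Ramsey ideals}, arXiv:2412.18987.

\bibitem{HZZ} J.~He, Y.~Zhou and J.~Zhuang, \emph{Closed maximal eventually different families for $\bS^0_3$ and weakly Farah ideals}, arXiv:2610.28275.

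\bibitem{H} P.~Holick\'y, \emph{Borel classes of uniformizations of sets with large sections}, Fund. Math. 207 (2010), 145--160.

\bibitem{HS} H.~Horowitz and S.~Shelah, \emph{A Borel maximal eventually different family}, Ann. Pure Appl. Logic 175 (2024), 103334.

\bibitem{JN} S.-A.~Jalali-Naini, \emph{The monotone subsets of Cantor space, filters and descriptive set theory}, Ph.D. thesis, University of Oxford, 1976.

\bibitem{K} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kw} A.~Kwela, \emph{Unboring ideals}, arXiv:2103.17166.

\bibitem{M} Y.~N.~Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{S} D.~Schrittesser, \emph{Compactness of maximal eventually different families}, Bull. Lond. Math. Soc. 50 (2018), 340--348.

\bibitem{T} M.~Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980), 13--43.

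\end{thebibliography}

\end{document}
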